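\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact wave functions for ring-trapped ions:
Arbitrarily sharp quantum space-time crystals that never disperse}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At finite particle number, the known quantum space-time crystals on a ring either spread in time or, like the two-state superpositions of Yannouleas and Landman, have only a sinusoidal density modulation. We prove that both limitations can be removed together. For any number $N\geq2$ of Coulomb-repelling ions and any $K$, we construct a static, axially symmetric ring trap in which, at sufficiently strong but finite coupling, $K$ rotational levels of the full many-body Hamiltonian are exactly equidistant. Their superposition is a ground state in the rotating frame and turns rigidly for all time. It describes a polygonal Wigner crystal with a Lindemann ratio of order $1/K$. Its Bragg amplitude is arbitrarily close to $\cos[\pi/(K+1)]$, the largest value possible for $K$ levels, compared with $1/2$ for two. We also prove that transverse motion is indispensable. On a strictly one-dimensional ring, for any translation-invariant interaction and any state, the long-time root-mean-square Lindemann ratio in every uniformly rotating frame is at least $(1/12-1/2\pi^2)^{1/2}\approx0.181$. The two-state crystal attains this bound at strong coupling.
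\end{abstract}

\maketitle

\section{Introduction}

Ion crystals that rotate freely in a circular trap are now available in the laboratory \cite{haef17}, and superpositions of the angular-momentum states of two-ion crystals have been prepared and followed in time \cite{urba19,glik25}. These systems are a natural setting for the quantum space-time crystal (QSTC) in its original form \cite{wilc12,li12}, a localized density pattern that circles a ring indefinitely without being driven. No-go theorems exclude such motion in the ground state for broad classes of Hamiltonians \cite{brun13,wata15}. (A model with a quantum field on a classical ring has recently been proposed to evade them \cite{cher26}.) They leave open how good a QSTC can be built from low-lying excited states.

The obstacle is the quantum spreading of the crystal's orientation, and earlier work deals with it in one of two ways. The first is to accept a finite lifetime. Syrwid, Zakrzewski, and Sacha \cite{syrw17} obtained a sharp rotating soliton from an excited eigenstate of attractive bosons, but its lifetime diverges only as $N\to\infty$; see also Ref.~\cite{rous21}. In the chiral clusters of Massaro and del Campo \cite{mass26}, the localized correlation profile disperses and revives periodically.

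The second way is to give up sharpness. Yannouleas and Landman \cite{yann17} superposed two symmetry-restored trial states with adjacent magic angular momenta $L$ and $L+N$. Two levels define only one frequency, so the pattern rotates without dispersion, but its angular density is at best proportional to $1+\cos N(\theta-\Omega t)$. The same mechanism underlies the cogwheel states of molecules \cite{lape11,koro15} and the broken-symmetry states of quantum dots at level crossings \cite{szaf04}. Sharp nonspreading packets are known under periodic driving \cite{buch02} and for the center of mass in a harmonic trap \cite{kohn61,dobs94}. The latter mechanism does not fix the orientation of a crystal.

Here we show that a finite, undriven Coulomb crystal can be arbitrarily sharp and exactly dispersionless at once (Theorem~\ref{main}). The result holds for every $N\geq2$ and concerns exact solutions of the many-body Schr\"odinger equation. Only the cross section of the ring trap is designed; the kinetic energy and the interaction are the usual ones. We also determine the best sharpness attainable on a one-dimensional ring (Theorem~\ref{thin}). That bound shows that the construction of Ref.~\cite{yann17} is optimal for thin rings, and that our states lie beyond the reach of every one-dimensional model of this kind.

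The idea is to lift one ion slightly into a second trough, where it can slide radially at almost no cost in rotating-frame energy. Like the weight of a centrifugal governor, this ion takes up angular momentum without changing the rate of rotation. The proof uses the amended potential of classical mechanics \cite{smal70} and the semiclassical analysis of potential wells \cite{simo83,helf84}. Turning an approximate degeneracy into an exact one by adjusting finitely many parameters is in the spirit of Colin de Verdi\`ere's work on prescribed spectra \cite{coli87}.

Section~\ref{constr} states the main theorem and builds the states in three levels: a classical crystal (Sec.~\ref{first}), exact stationary states (Sec.~\ref{second}), and rotating wave packets (Sec.~\ref{third}). Section~\ref{disc} treats optimality, planar traps, and imperfect tuning. Section~\ref{concl} summarizes the results and their limits. The Appendices prove two lemmas.

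\section{From a classical crystal to exactly dispersionless many-body states}
\label{constr}

We consider $N$ identical ions of mass $M$, either spin-polarized fermions or spinless bosons, near a ring of radius $R$. Lengths, energies, and times are measured in units of $R$, $e^2/R$, and $(MR^3/e^2)^{1/2}$. In cylindrical coordinates $(r,\theta,z)$,
\begin{equation}
{\cal H}=\sum_{j=1}^N\Big[\tfrac12\big(-ih\nabla_j-{\bf A}_B({\bf x}_j)\big)^2+V(r_j,z_j)\Big]
+\sum_{i<j}\frac1{|{\bf x}_i-{\bf x}_j|},
\qquad {\bf A}_B=\tfrac12B\,{\bf e}_z\times{\bf x}.
\label{ham}
\end{equation}
The dimensionless Planck constant is $h=\hbar/(Me^2R)^{1/2}$, and small $h$ is the strong-coupling (Wigner) regime. For $^{40}$Ca$^+$ and $R=60\,\mu$m, one has $h\approx3.5\times10^{-6}$. The total angular momentum $\hat L=-i\sum_j\partial_{\theta_j}$ is conserved.

We use two measures of sharpness. Let $[\theta]$ denote the representative of an angle in $(-\pi,\pi]$. The Lindemann ratio $\gamma_\alpha$ is the root-mean-square angular displacement from a regular polygon of orientation $\alpha$, divided by the lattice spacing $2\pi/N$. The Bragg amplitude $S$ is the normalized $N$th harmonic of the single-particle density. Thus
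\begin{equation}
\gamma_\alpha^2=\frac{N}{4\pi^2}\Big\langle\min_P\sum_{j=1}^N
\Big[\theta_{P(j)}-\alpha-\frac{2\pi(j-1)}N\Big]^2\Big\rangle,
\qquad
S=\Big|\Big\langle\frac1N\sum_{j=1}^Ne^{iN\theta_j}\Big\rangle\Big|,
\label{meas}
\end{equation}
where $P$ runs over permutations. A classical polygon at orientation $\alpha$ has $\gamma_\alpha=0$ and $S=1$.

\begin{theorem}\label{main}
Let $N\geq2$, $K\geq2$, and $\varepsilon>0$, and let $D\geq4$ be an even integer with $D>(K-1)N$. Let $B$ and $\Omega$ be real numbers with $b\equiv B+2\Omega\neq0$. There exist smooth, axially symmetric functions $V_0,v_1,\ldots,v_{D-1}$, independent of $h$, with $V_0$ confining and the $v_k$ compactly supported, that have the following property. For every sufficiently small $h>0$, there are coefficients $a_k=O(h)$ such that, in the trap $V=V_0+\sum_ka_kv_k$:

(i) The lowest eigenvalue $E_*$ of ${\cal H}-h\Omega\hat L$ has multiplicity exactly $D$. Its eigenspace is spanned by states $\Phi_L$ with consecutive angular momenta $L=L_1,\ldots,L_1+D-1$.

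(ii) Every state $\Psi$ in this space rotates rigidly:
\begin{equation}
e^{-i{\cal H}t/h}\Psi=e^{-iE_*t/h}\,e^{-i\Omega t\hat L}\Psi\qquad\text{for all }t.
\label{rigid}
\end{equation}

(iii) With suitable phases for the normalized $\Phi_L$, the state
\begin{equation}
\Psi_K=\sum_{k=1}^Kc_k\,\Phi_{L_1+(k-1)N},\qquad c_k=\sqrt{\frac2{K+1}}\,\sin\frac{\pi k}{K+1},
\label{packet}
\end{equation}
satisfies at all times
\begin{equation}
\gamma_{\Omega t}(t)\leq\frac{\pi}{4(K+1)}+\varepsilon,\qquad
S(t)\geq\cos\frac\pi{K+1}-\varepsilon .
\label{sharp}
\end{equation}
With probability at least $1-\varepsilon$, all ions lie within $\varepsilon$ of the circle $r=1$, $z=0$.
\end{theorem}

The magnetic field may vanish if $\Omega\neq0$. If instead $\Omega=0$ and $B\neq0$, then $\Psi_K$ is a sharply oriented exact ground state of ${\cal H}$ itself.

Expanding the kinetic energy shows that $\tilde{\cal H}={\cal H}-h\Omega\hat L$ again has the form (\ref{ham}), with $B$ replaced by $b$ and $V$ replaced by
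\begin{equation}
\tilde V=V-(b^2-B^2)r^2/8 .
\end{equation}
It therefore suffices to design $\tilde V$. Ours grows like $|{\bf x}|^4$, so $V$ is confining too and both operators have discrete spectra.

\subsection{First level: A classical crystal with one soft ion}
\label{first}

For a configuration $x=({\bf x}_1,\ldots,{\bf x}_N)$ and a trap $\tilde V_a=\tilde V_0+\sum_ka_kv_k$, define
\begin{equation}
W_a(x)=\sum_j\tilde V_a({\bf x}_j)+\sum_{i<j}\frac1{|{\bf x}_i-{\bf x}_j|},\qquad
I(x)=\sum_jr_j^2,\qquad
U(x;\ell,a)=W_a+\frac{(\ell-bI/2)^2}{2I}.
\label{amend}
\end{equation}
The amended potential $U$ is the least classical energy of the configuration at canonical angular momentum $\ell$.

It also bounds the quantum energy. Put $\boldsymbol\pi_j=-ih\nabla_j-{\bf A}_b({\bf x}_j)$. If $\hat L\Psi=L\Psi$, then $\sum_j({\bf x}_j\times\boldsymbol\pi_j\Psi)_z=(hL-bI/2)\Psi$. The Cauchy--Schwarz inequality gives $(hL-bI/2)^2|\Psi|^2\leq I\sum_j|\boldsymbol\pi_j\Psi|^2$ pointwise, and hence
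\begin{equation}
\langle\Psi|\tilde{\cal H}|\Psi\rangle\geq\int U(x;hL,a)\,|\Psi(x)|^2\,dx .
\label{lower}
\end{equation}

\begin{lemma}\label{classical}
For any $\varepsilon'>0$, the functions $\tilde V_0$ and $v_k$ can be chosen so that the following hold.

(a) Up to rotations about the axis and permutations, $W_0$ has a unique global minimizer $x^*$. Ion $j$ lies within $\varepsilon'$ of the point $(r,\theta,z)=(1,2\pi(j-1)/N,0)$. Ion 1 has $\theta_1=0$ and lies higher than all the others.

(b) Put $\ell_0=bI(x^*)/2$. For $\lambda=(\ell,a)$ in a compact neighborhood ${\cal P}$ of $(\ell_0,0)$, the global minimizer of $U$ is unique up to the same symmetries. It is nondegenerate at fixed $\theta_1$, depends smoothly on $\lambda$, and equals $x^*$ at $(\ell_0,0)$.

(c) Let $e(\ell,a)=\min_xU$ and $e_*=W_0(x^*)$. There is $\beta\neq0$ such that
\begin{align}
e(\ell,0)&=e_*+\beta^D(\ell-\ell_0)^D+O(|\ell-\ell_0|^{D+1}),\label{flat}\\
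\partial_{a_k}e(\ell,0)&=\beta^k(\ell-\ell_0)^k+O(|\ell-\ell_0|^{k+1}),\qquad1\leq k\leq D-1.\label{control}
\end{align}
\end{lemma}

Appendix~\ref{appa} gives the construction. The trap has two nearby circular troughs, one above the other. Their depths are set so that Coulomb repulsion places exactly one ion in the upper trough. The radial profile of that trough then cancels the restoring force on this ion to high order, which produces Eq.~(\ref{flat}). The $v_k$ are polynomials in $r$ within the upper trough.

\subsection{Second level: Exactly degenerate stationary states}
\label{second}

Classical flatness is not sufficient, because the zero-point energy also depends on $L$. To cancel that dependence, we need to control the quantum levels to high order in $h$.

Near $x^*$ we use the angle $\theta_1$ and the $\nu=3N-1$ body-frame coordinates $q=(r_1,z_1,{\bf y}_2,\ldots,{\bf y}_N)$, where ${\bf y}_j$ is ${\bf x}_j$ rotated by $-\theta_1$. Let $q_\lambda$ be the minimizer of $U$. Let $E(L,a)$ be the lowest eigenvalue of $\tilde{\cal H}$ at angular momentum $L$, that is, the yrast level.

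\begin{lemma}\label{quantum}
For small $h$ and $\lambda=(hL,a)\in{\cal P}$, the level $E(L,a)$ is simple within its sector. There are smooth functions $e_k(\lambda)$, independent of $h$, such that for every $n$, uniformly on ${\cal P}$,
\begin{equation}
E(L,a)=e(\lambda)+h\sum_{k=0}^nh^{k/2}e_k(\lambda)+O(h^{(n+3)/2}).
\label{expan}
\end{equation}
Up to a phase and an error $O(h^{1/2})$ in norm, the eigenfunction is
\begin{equation}
\Phi_L\simeq{\cal A}\,\frac{e^{iL\theta_1}}{\sqrt{2\pi r_1}}\,u_\lambda(q),\qquad
u_\lambda(q)=h^{-\nu/4}e^{ip_\lambda\cdot(q-q_\lambda)/h}\,\psi_\lambda\Big(\frac{q-q_\lambda}{\sqrt h}\Big).
\label{gauss}
\end{equation}
Here the real vector $p_\lambda$ and the normalized Gaussian $\psi_\lambda$ depend smoothly on $\lambda$, the function $u_\lambda$ is cut off outside a fixed small neighborhood of $q_\lambda$, and ${\cal A}=(N!)^{-1/2}\sum_P(\pm1)^PP$.
\end{lemma}

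The proof is in Appendix~\ref{appb}. We now deduce part (i) of Theorem~\ref{main}.

\emph{Divided differences.} Regard $E$ as a function of $\ell\in h\mathbb Z$, and write $E[\,\cdots]$ for its divided differences. Take $n=2D-1$ in Eq.~(\ref{expan}), so that the remainder is $O(h^{D+1})$. Distinct nodes are at least $h$ apart, so this remainder contributes $O(h)$ to any divided difference of order $k\leq D$. The mean-value theorem, applied to the smooth terms, gives
\begin{equation}
E[\ell^{(0)},\ldots,\ell^{(k)}]=\frac1{k!}\,\partial_\ell^ke(\ell',a)+O(h)
\label{divdiff}
\end{equation}
for some $\ell'$ between the extreme nodes.

\emph{Exact degeneracy.} Set $L_1=\lfloor\ell_0/h\rfloor$ and $\ell_k=h(L_1+k-1)$ for $1\leq k\leq D$. Define
\[
\Gamma_k(a)=E[\ell_1,\ldots,\ell_{k+1}],\qquad1\leq k\leq D-1 .
\]
The map $\Gamma$ is continuous, because the $v_k$ are bounded. By Eqs.~(\ref{flat}), (\ref{control}), and (\ref{divdiff}),
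\begin{equation}
\Gamma(a)=Ja+O(|a|^2+h),
\end{equation}
where $J$ is a triangular matrix, independent of $h$, with nonzero diagonal entries $\beta^k$. Hence $|a-J^{-1}\Gamma(a)|\leq C(|a|^2+h)$ with $C$ independent of $h$.

For small $h$, the map $a\mapsto a-J^{-1}\Gamma(a)$ therefore sends the ball $|a|\leq2Ch$ into itself. Brouwer's theorem gives a fixed point $a=a(h)$, at which $\Gamma=0$. By Newton's interpolation formula, the $D$ levels at $\ell_1,\ldots,\ell_D$ are then exactly equal. Their common value is $E_*=e_*+O(h)$.

\emph{All other levels are higher.} Choose a fixed interval around $\ell_0$ on which $\partial_\ell^De/D!\geq\beta^D/2$ for small $a$. For any other $\ell=hL$ in this interval, Newton's formula reads
\begin{equation}
E(L,a(h))-E_*=E[\ell_1,\ldots,\ell_D,\ell]\prod_{k=1}^D(\ell-\ell_k).
\end{equation}
The divided difference is positive by Eq.~(\ref{divdiff}). The product is positive because it has an even number of factors, all of the same sign.

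For $\ell$ outside the interval, $U(x;\ell,0)\geq e_*+c$ with a fixed $c>0$. Indeed, $U\to e_*$ along a sequence would force $x\to x^*$ up to symmetries by Lemma~\ref{classical}(a), and then $\ell\to\ell_0$. Equation~(\ref{lower}) thus gives $E(L,a(h))\geq e_*+c-O(h)>E_*$. Each of the $D$ levels is simple within its sector, so part (i) follows.

\subsection{Third level: Rigidly rotating wave packets and their densities}
\label{third}

Part (ii) is immediate, since ${\cal H}=\tilde{\cal H}+h\Omega\hat L$ and the two terms commute. In particular, all equal-time correlation functions rotate along with the density.

Sharpness requires in addition that the $D$ states have nearly the same body-frame wave function. Their parameters $\lambda$ differ by $O(h)$. Hence $q_\lambda$ and $p_\lambda$ differ by $O(h)$, whereas the widths in position and momentum are of order $h^{1/2}$. In the variable $(q-q_\lambda)/\sqrt h$, Eq.~(\ref{gauss}) shows that the $D$ functions $u_\lambda$ agree up to constant phases and errors $O(h^{1/2})$ in norm. Absorbing these phases, we obtain
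\begin{equation}
\Psi_K={\cal A}\,\frac{e^{iL_1\theta_1}}{\sqrt{2\pi r_1}}\Big(\sum_{k=1}^Kc_ke^{i(k-1)N\theta_1}\Big)u(q)+O(h^{1/2}),
\end{equation}
with a single normalized function $u$ that concentrates at $x^*$. The $N!$ permuted terms have disjoint supports (Appendix~\ref{appb}).

Let ${\cal R}_\varphi$ denote rotation by $\varphi$. For any bounded symmetric function $F(x)$ that is continuous near the rotations of $x^*$, it follows that
\begin{equation}
\lim_{h\to0}\langle\Psi_K|F|\Psi_K\rangle=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,P_K(N\varphi)\,F({\cal R}_\varphi x^*),
\qquad P_K(\Theta)=\Big|\sum_{k=1}^Kc_ke^{ik\Theta}\Big|^2 .
\label{limit}
\end{equation}

The sine weights are those familiar from optimal phase estimation \cite{berr00}. With $c_0=c_{K+1}=0$ they obey $c_{k-1}+c_{k+1}=2c_k\cos[\pi/(K+1)]$, so
\begin{equation}
\int_{-\pi}^\pi\frac{d\Theta}{2\pi}\,P_K(\Theta)e^{i\Theta}=\sum_kc_kc_{k+1}=\cos\frac\pi{K+1}.
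\label{cosine}
\end{equation}
Using $\Theta^2\leq\frac12\pi^2(1-\cos\Theta)$ on $[-\pi,\pi]$ and $1-\cos x\leq x^2/2$, we find
\begin{equation}
\gamma^{(K)}\equiv\frac1{2\pi}\Big(\int_{-\pi}^\pi\frac{d\Theta}{2\pi}\,\Theta^2P_K(\Theta)\Big)^{1/2}\leq\frac\pi{4(K+1)} .
\label{gammaK}
\end{equation}

In the configuration ${\cal R}_\varphi x^*$, a cyclic relabeling makes every displacement in Eq.~(\ref{meas}), at $\alpha=0$, equal to $[N\varphi]/N+O(\varepsilon')$. Likewise $e^{iN\theta_j}=e^{iN\varphi}+O(N\varepsilon')$. Choose first $\varepsilon'$ and then $h$ small enough. Equations~(\ref{limit})--(\ref{gammaK}) give $\gamma_0\leq\gamma^{(K)}+\varepsilon$, the bound on $S$, and the confinement near the circle, all at $t=0$. Equation~(\ref{rigid}) extends them to all times. This completes the proof of Theorem~\ref{main}.

For $K=2$ one has $P_2=1+\cos\Theta$, the profile of Ref.~\cite{yann17}, with $S=1/2$ and $\gamma^{(2)}\approx0.181$. Already for $K=3$ the limiting values are $S=1/\sqrt2$ and $\gamma^{(3)}=(\pi^2/3-2\sqrt2+1/4)^{1/2}/2\pi\approx0.134$.

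\section{Discussion}
\label{disc}

\subsection{Optimality, and the limit for one-dimensional rings}

The Bragg amplitude in Eq.~(\ref{sharp}) cannot be improved with the same $K$ angular momenta, whatever the Hamiltonian. The operator $N^{-1}\sum_je^{iN\theta_j}$ has norm at most one and raises $L$ by $N$. A state with weights $w_k$ in the $K$ sectors therefore has $S\leq\sum_k(w_kw_{k+1})^{1/2}$. The largest eigenvalue of this tridiagonal quadratic form is $\cos[\pi/(K+1)]$.

Next consider a ring on which transverse motion is frozen,
\begin{equation}
{\cal H}_{\rm 1D}=\tfrac12\sum_j(-ih\partial_{\theta_j}-A)^2+W(\theta_1,\ldots,\theta_N).
\label{h1d}
\end{equation}
The constant $A$ represents the flux. The interaction $W$ is any function of the angle differences for which ${\cal H}_{\rm 1D}$ is defined as a semibounded quadratic form. Contact and hard-core interactions are also allowed.

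\begin{theorem}\label{thin}
For any pure or mixed state evolving under ${\cal H}_{\rm 1D}$, and any $\alpha$ and $\Omega$,
\begin{equation}
\liminf_{T\to\infty}\frac1T\int_0^T\gamma^2_{\alpha+\Omega t}(t)\,dt\ \geq\ \frac1{12}-\frac1{2\pi^2}.
\label{bound}
\end{equation}
The constant is the best possible for every $N\geq2$.
\end{theorem}

\begin{proof}
Let $\Theta_t=\sum_j\theta_j-N(\alpha+\Omega t)-\pi(N-1)$. For any permutation, the $N$ displacements in Eq.~(\ref{meas}) add up to $\Theta_t$ modulo $2\pi$. The Cauchy--Schwarz inequality and the Fourier series of $[\Theta]^2$ give
\begin{equation}
4\pi^2\gamma^2_{\alpha+\Omega t}(t)\geq\langle[\Theta_t]^2\rangle_t
=\frac{\pi^2}3+4\sum_{m\geq1}\frac{(-1)^m}{m^2}\,{\rm Re}\,\langle e^{im\Theta_t}\rangle_t .
\label{fourier}
\end{equation}
The Galilean boost $Z=e^{i\sum_j\theta_j}$ raises $L$ by $N$ and commutes with $W$. As in Bloch's treatment of persistent currents \cite{bloc73},
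\[
Z^{-m}{\cal H}_{\rm 1D}Z^m={\cal H}_{\rm 1D}+hm\,(h\hat L-NA+hmN/2).
\]
Let $\varrho$ be the initial state, $\Pi_L$ the projector on angular momentum $L$, and $w_L={\rm Tr}\,\varrho\Pi_L$. With $L_*=N(A+\Omega)/h$, we obtain, up to a constant phase,
\[
\langle e^{im\Theta_t}\rangle_t=\sum_L{\rm Tr}(\varrho Z^m\Pi_L)\,e^{ihm(L+mN/2-L_*)t},
\qquad|{\rm Tr}(\varrho Z^m\Pi_L)|\leq\sqrt{w_Lw_{L+mN}} .
\]
The sums converge absolutely, so we may average over time term by term. Only $L=L_*-mN/2$ survives. The average $z_m$ of $\langle e^{im\Theta_t}\rangle_t$ thus obeys
\[
|z_m|\leq\tfrac12\big(w_{L_*-mN/2}+w_{L_*+mN/2}\big),
\]
where $w$ is zero at noninteger indices. Different $m\geq1$ involve disjoint pairs of sectors, so $\sum_{m\geq1}|z_m|\leq1/2$. The time average of the right side of Eq.~(\ref{fourier}) is therefore at least $\pi^2/3-2$, which proves Eq.~(\ref{bound}).

To show that the constant is optimal, take the Coulomb interaction and a ground state $\Phi$ of definite $L$. A trial function localized near a regular polygon, with $A$ gauged away locally, shows that the ground-state energy tends to $\min W$ as $h\to0$. Hence $|\Phi|^2$ concentrates on the regular polygons, which are the only minimizers (Appendix~\ref{appa}).

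The state $Z\Phi$ is also an eigenstate. Consequently $(1+e^{i\Theta_0})\Phi/\sqrt2$ rotates rigidly at some frequency $\Omega$. Since $|\Phi|^2$ is rotationally invariant, $\Theta_0$ has the distribution $(1+\cos\Theta_0)/2\pi$ in this state. On regular polygons the inequality in Eq.~(\ref{fourier}) is an equality. Thus $4\pi^2\gamma^2\to\pi^2/3-2$ as $h\to0$.
\end{proof}

The extremal state is the superposition of adjacent magic angular momenta proposed in Ref.~\cite{yann17}. For every $K\geq4$ and small $\varepsilon$, Eq.~(\ref{sharp}) lies below the bound (\ref{bound}), and so does $\gamma^{(3)}$. This happens although the ions occupy an arbitrarily thin torus, because one of them retains its radial freedom.

\subsection{The role of the lifted ion, and planar traps}

It might seem simpler to keep a regular polygon and flatten its breathing motion. For Coulomb repulsion this is incompatible with a potential minimum. Take a regular polygon centered on the axis, and displace each ion along the same unit vector $(n_r,n_z)$ in its own meridian plane, with independent amplitudes. The Hessian of $W_a$ in these amplitudes is circulant. For two ions at angle $\vartheta_j=2\pi j/N$ and distance $d_j$, its entry is
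\[
m_j=\big[\tfrac12n_r^2(3-\cos\vartheta_j)+n_z^2\big]/d_j^3>0 .
\]
Its eigenvalues are $\Lambda_k=\Lambda_0-\sum_{j=1}^{N-1}m_j(1-\cos k\vartheta_j)$. Stability requires $\Lambda_1\geq0$, and hence $\Lambda_0>0$. The polygon therefore buckles before its uniform mode becomes soft.

Placing a single ion in the soft trough avoids this instability. It also removes the $N$-fold symmetry of the classical configuration, which is why consecutive integers $L$ appear in Theorem~\ref{main}(i). Selecting the magic spacing $N$ in Eq.~(\ref{packet}) restores that symmetry exactly in the density.

The construction extends to ions confined to a plane, the geometry of Ref.~\cite{yann17}, when $|b|$ is sufficiently large. The $\Phi_L$ are then yrast states with exactly equal rotating-frame energies, and parts (ii) and (iii) hold for their span. We do not claim that they are global ground states in this case.

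To see this, use the circles $r=1$ and $r=1+\delta$ in Appendix~\ref{appa}, with $\mu=0$. Carry out its first three steps among configurations with one ion within $\delta/10N$ of the outer circle and all others within $\delta/10N$ of the inner one. For large $\kappa$, any configuration with an ion outside both strips has $W_0>e_*+1$.

In every remaining configuration the outer strip holds a number of ions other than one, so $|I-I(x^*)|\geq\delta$ and $I\leq4N$. The last term of $U(x;\ell_0,0)$ is then at least $b^2\delta^2/32N$. For large $|b|$, the point $x^*$ is therefore still the unique global minimizer of $U$, and Lemma~\ref{classical}(b) and (c) follow as before. Lemma~\ref{quantum}, the fixed-point argument, and Sec.~\ref{third} then apply with $\nu=2N-1$, and with ion 1 distinguished by its radius.

\subsection{Imperfect tuning and the associated time evolution}

Suppose that the coefficients miss their ideal values by a small amount $\Delta=|a-a(h)|$. The divided differences of the smooth terms in Eq.~(\ref{expan}) are Lipschitz in $a$, uniformly in $h$. Taking $n$ large therefore gives $\Gamma(a)=O(\Delta+h^m)$ for any fixed $m$. By Newton's formula, the $D$ levels deviate from a linear function of $L$ by $O(h^2(\Delta+h^m))$.

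A normalized superposition $\Psi$ of the corresponding eigenstates thus obeys
\begin{equation}
\big\|e^{-i{\cal H}t/h}\Psi-e^{-iE't/h}e^{-i\Omega't\hat L}\Psi\big\|\leq C_m\,h\,(\Delta+h^m)\,|t|,
\end{equation}
with $\Omega'=\Omega+\Gamma_1(a)$ and a suitable constant $E'$. At fixed $N$ and $K\geq3$, a rigid rotor dephases in a time of order $1/h$. In the present trap the dephasing time is at least of order $1/[h(\Delta+h^m)]$. In particular, the classical trap $V_0$, with no quantum correction at all, already gives a lifetime at least of order $1/h^2$.

\section{Conclusions}
\label{concl}

A finite number of Coulomb-repelling ions in a static ring trap can form a space-time crystal that is arbitrarily sharp and never disperses. The two-state construction of Ref.~\cite{yann17} extends to any number of exact many-body levels, and its Bragg amplitude of $1/2$ can be raised arbitrarily close to one. On a one-dimensional ring, by contrast, the two-state crystal already has the smallest long-time Lindemann ratio allowed.

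These results are consistent with the no-go theorems \cite{brun13,wata15}. For $\Omega\neq0$ our states minimize the energy in the rotating frame. In the laboratory frame they are superpositions of yrast levels, protected by conservation of angular momentum.

Theorem~\ref{main} is an existence result. We have not estimated how small $h$ must be as a function of $N$, $K$, and $\varepsilon$, nor designed electrodes that produce the required effective potential. Exact rigidity requires tuning finitely many coefficients. The lump of attractive bosons, also treated in Ref.~\cite{yann17}, is not covered by this construction.

\appendix

\section{Construction of the trap (proof of Lemma~\ref{classical})}
\label{appa}

\emph{Step 1: Two circles.} First constrain ion $j$ to the circle $C_{\sigma_j}=\{r=1,\ z=\sigma_j\delta\}$, with $\sigma_j\in\{0,1\}$. Each ion on $C_1$ is given the extra energy
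\[
\mu=\delta^2\Big(\frac{\Sigma_N}2-\frac1{32}\Big),\qquad\Sigma_N=\sum_{j=1}^{N-1}\big(2\sin(\pi j/N)\big)^{-3}.
\]
With $d_{ij}=2|\sin((\theta_i-\theta_j)/2)|$ and $n=\sum_j\sigma_j$, the energy is
\[
F=\sum_{i<j}\big(d_{ij}^2+\delta^2(\sigma_i-\sigma_j)^2\big)^{-1/2}+\mu n .
\]

At $\delta=0$, order the ions so that $0=\theta_1<\theta_2<\cdots<\theta_N<2\pi$. The function $1/(2\sin(\theta/2))$ has a positive second derivative on $(0,2\pi)$. The Hessian of $F$ in $\theta_2,\ldots,\theta_N$ is therefore positive definite throughout this convex region. The regular polygon is a critical point, so it is the unique minimizer. Call its energy $F_0$.

As $\delta\to0$, minimizers approach the regular polygon. For each $\sigma$, the implicit function theorem gives a unique nondegenerate minimizer nearby. Since $(\sigma_i-\sigma_j)^2=\sigma_i+\sigma_j-2\sigma_i\sigma_j$, its energy is
\begin{equation}
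F_0+\delta^2\Big(-\frac n{32}+\sum_{i<j}\frac{\sigma_i\sigma_j}{d_{ij}^3}\Big)+O(\delta^4),
\end{equation}
with $d_{ij}$ evaluated on the regular polygon. The coefficient of $\delta^2$ is $0$ for $n=0$ and $-1/32$ for $n=1$. For $n\geq2$ it is at least $-n/32+n(n-1)/16>0$, because $d_{ij}\leq2$.

For small $\delta$, the global minimizer thus has $n=1$. All choices with $n=1$ are related by symmetries, so we take $\sigma=(1,0,\ldots,0)$. Fix such a $\delta$, small compared with $\varepsilon'$.

\emph{Step 2: Finite stiffness.} Choose a smooth, axially symmetric function $\chi$ that is positive off the two circles. Let it equal half the squared distance to the circle near each of them, and $|{\bf x}|^4$ far away. Choose a smooth, axially symmetric, compactly supported function $\eta$ that equals $1$ near $C_1$ and vanishes near $C_0$ and near the axis. Let $W^\kappa$ be the total potential energy in the trap $\kappa\chi+\mu\eta$.

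The configuration of Step 1 bounds $\min W^\kappa$ from above, independently of $\kappa$. Minimizers therefore have $\chi({\bf x}_j)=O(1/\kappa)$. As $\kappa\to\infty$ they converge, up to symmetries, to that configuration.

Take a fixed small convex neighborhood ${\cal U}$ of it in the coordinates $\theta=(\theta_2,\ldots,\theta_N)$ and $\xi_j=(r_j-1,z_j-\sigma_j\delta)$, with $\theta_1=0$. In ${\cal U}$ we have $\eta({\bf x}_j)=\sigma_j$ and
\[
W^\kappa=\tfrac12\kappa|\xi|^2+F_1(\theta,\xi).
\]
Here $F_1$ is smooth and independent of $\kappa$, and its Hessian in $\theta$ is uniformly positive. For large $\kappa$ the full Hessian is positive definite on ${\cal U}$. Hence $W^\kappa$ has a unique nondegenerate global minimizer $x^*$ up to symmetries. It has the geometry stated in part (a). Write $e_*=W^\kappa(x^*)$, and let $s_0$ be the radius of ion 1 in $x^*$.

\emph{Step 3: Flattening the upper trough.} For $s$ near $s_0$, let $x(s)$ minimize $W^\kappa$ in ${\cal U}$ subject to $r_1=s$, and put $f(s)=W^\kappa(x(s))$. Both are smooth in $s$, and $0<f(s)-e_*=O((s-s_0)^2)$ for $s\neq s_0$.

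Differentiate the stationarity conditions with respect to $s$. The source term involves only $F_1$, so it is bounded independently of $\kappa$. After the angles are eliminated, the matrix acting on the components of $\xi$ other than $r_1-1$ is $\kappa+O(1)$. Their derivatives are therefore $O(1/\kappa)$, and
\begin{equation}
\frac{d}{ds}I(x(s))\Big|_{s_0}=2s_0+O(1/\kappa)>0
\label{mono}
\end{equation}
for large $\kappa$. Fix $\kappa$.

Let $\zeta$ be smooth, with $0\leq\zeta\leq1$, equal to $1$ near $0$, and supported in $(-1,1)$. For small $\tau>0$, define
\begin{equation}
g(r)=\zeta\Big(\frac{r-s_0}\tau\Big)\big(e_*+(r-s_0)^D-f(r)\big),\qquad
\tilde V_0=\kappa\chi+\eta\,\big(\mu+g(r)\big),\qquad
v_k=\eta\,(r-s_0)^k .
\label{trap}
\end{equation}
Outside the symmetry images of ${\cal U}$, the energy $W^\kappa$ exceeds $e_*$ by a fixed amount. Since $\sup|g|=O(\tau^2)$, so does $W_0$ for small $\tau$.

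Inside ${\cal U}$, only ion 1 feels $g$. For $r_1=s$ with $|s-s_0|<\tau$, the minimum of $W_0$ is still attained at $x(s)$, and it equals
\[
f(s)+g(s)=e_*+\zeta\,(s-s_0)^D+(1-\zeta)\,(f(s)-e_*),
\]
where $\zeta$ is evaluated at $(s-s_0)/\tau$. This exceeds $e_*$ unless $s=s_0$. Elsewhere in ${\cal U}$ we have $W_0=W^\kappa$. This proves part (a).

Moreover, $W_0(x(s))=e_*+(s-s_0)^D$ near $s_0$. The Hessian of $W_0$ at $x^*$ is nonnegative, and its kernel at fixed $\theta_1$ is spanned by $x'(s_0)$.

\emph{Step 4: Fixed angular momentum.} We have $U(x;\ell_0,0)\geq W_0(x)$, with equality at $x^*$. Thus $x^*$ is the unique global minimizer of $U(\,\cdot\,;\ell_0,0)$ up to symmetries. The Hessian there is
\[
W_0''+\frac{b^2}{4I}\,\nabla I\,\nabla I^{\sf T},
\]
which is positive definite at fixed $\theta_1$ by Eq.~(\ref{mono}). The implicit function theorem continues this minimizer smoothly to nearby $\lambda$. It remains the unique global minimizer, because $W_0$ diverges at infinity and at collisions, the $v_k$ are bounded, and $I$ stays away from zero on sublevel sets of $U$. This proves part (b).

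By Eq.~(\ref{mono}), the equation $bI(x(s))/2=\ell$ has a smooth solution $s(\ell)$ with $\beta=s'(\ell_0)\neq0$. At $x(s(\ell))$ the last term of $U$ and its gradient vanish. Hence, at this point and for $a=0$,
\[
U=e_*+(s(\ell)-s_0)^D,\qquad\nabla U=O(|\ell-\ell_0|^{D-1}).
\]
By nondegeneracy, the true minimizer lies within $O(|\ell-\ell_0|^{D-1})$ of this point, and the minimum is lower by $O(|\ell-\ell_0|^{2D-2})$. Since $D\geq4$, Eq.~(\ref{flat}) follows.

At the minimizer, $r_1-s_0=\beta(\ell-\ell_0)+O(|\ell-\ell_0|^2)$. Stationarity gives $\partial_{a_k}e=(r_1-s_0)^k$, which is Eq.~(\ref{control}). \hfill$\square$

\section{Expansion of the yrast levels (proof of Lemma~\ref{quantum})}
\label{appb}

We follow the standard method of Refs.~\cite{simo83,helf84}, keeping track of the Coriolis terms and of the dependence on $\lambda$. The set ${\cal P}$ is shrunk when necessary.

\emph{Reduction to the body frame.} No nontrivial permutation takes $x^*$ to a rotation of itself. Such a permutation would have to fix the highest ion, so the rotation would be trivial, and the positions are distinct. A small rotationally invariant neighborhood ${\cal N}$ of $x^*$ therefore has $N!$ disjoint permuted images.

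For either statistics, the states of angular momentum $L$ supported in these images are ${\cal A}\,e^{iL\theta_1}(2\pi r_1)^{-1/2}u(q)$. This correspondence is unitary for $u\in L^2(dq)$. The factor $r_1^{-1/2}$ contributes the potential $-h^2/8r_1^2$.

The rest of the kinetic energy is half the sum of the squared moduli of $3N$ velocity components. These are
\[
-ih\partial_{r_1}u,\qquad-ih\partial_{z_1}u,\qquad\big(-ih\nabla_{{\bf y}_j}-{\bf A}_b({\bf y}_j)\big)u\quad(j\geq2),\qquad
\frac1{r_1}\Big(\ell-\frac{br_1^2}2+ih\sum_{j\geq2}({\bf y}_j\times\nabla_{{\bf y}_j})_z\Big)u,
\]
where $\ell=hL$. Together they have the form ${\sf C}(q)(-ih\nabla u)+{\sf d}(q,\ell)u$, with ${\sf d}$ real and ${\sf C}$ a real $3N\times\nu$ matrix of full rank.

Decompose ${\sf d}=-{\sf C}p+{\sf d}_\perp$, with ${\sf d}_\perp$ orthogonal to the range of ${\sf C}$. Then $|{\sf d}_\perp|^2$ is the minimum of $\sum_j|\dot{\bf x}_j|^2$ on the hyperplane $\sum_j({\bf x}_j\times\dot{\bf x}_j)_z=\ell-bI/2$, namely $(\ell-bI/2)^2/I$. With $G={\sf C}^{\sf T}{\sf C}>0$, the operator acting on $u$ is therefore exactly
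\begin{equation}
H_\lambda=\tfrac12(-ih\nabla-p)\cdot G\,(-ih\nabla-p)+U(q;\lambda)-\frac{h^2}{8r_1^2}.
\label{reduced}
\end{equation}
The functions $G$, $p$, and $U$ are smooth in $q$ and $\lambda$ and independent of $h$.

\emph{Approximate eigenfunctions.} Put $p_\lambda=p(q_\lambda,\ell)$. Remove the phase $e^{ip_\lambda\cdot(q-q_\lambda)/h}$ and set $q=q_\lambda+\sqrt h\,y$. Taylor expansion gives
\[
h^{-1}\big(H_\lambda-e(\lambda)\big)\sim\sum_{k\geq0}h^{k/2}Q_k,\qquad
Q_0=\tfrac12(-i\nabla-p'y)\cdot G\,(-i\nabla-p'y)+\tfrac12\,y\cdot U''y .
\]
In $Q_0$ the matrices $G$, $p'$, and $U''$ are evaluated at $q_\lambda$. Each $Q_k$ is a symmetric differential operator whose coefficients are polynomial in $y$ and smooth in $\lambda$.

Since $G>0$ and $U''>0$, the quadratic Hamiltonian $Q_0$ is positive definite. By Williamson's theorem \cite{will36}, a linear canonical transformation turns it into $\nu$ independent oscillators with positive frequencies. By compactness, these are at least some $\omega>0$ on ${\cal P}$. The ground state is a Gaussian $\psi_\lambda$ with energy $e_0(\lambda)$, and
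\begin{equation}
Q_0\geq e_0+\omega-\omega|\psi_\lambda\rangle\langle\psi_\lambda| .
\label{gap}
\end{equation}

The annihilation operators span the spectral subspace of the linearized flow that belongs to the eigenvalues in one half-plane. These eigenvalues are separated from the others by at least $2\omega$. The subspace, and with it $\psi_\lambda$, is therefore smooth in $\lambda$, even where frequencies cross.

The polynomials of degree at most $m$, multiplied by $\psi_\lambda$, span the states with at most $m$ quanta. On this finite-dimensional invariant space, $Q_0-e_0$ has a one-dimensional kernel and a reduced inverse that is smooth in $\lambda$. We can thus solve the perturbation equations
\[
(Q_0-e_0)\psi^{(k)}=\sum_{j=1}^k(e_j-Q_j)\psi^{(k-j)},\qquad\psi^{(0)}=\psi_\lambda,
\]
recursively, choosing $e_k$ to make the right side orthogonal to $\psi_\lambda$. Each $e_k$ is real and smooth in $\lambda$, and each $\psi^{(k)}$ is a polynomial times $\psi_\lambda$.

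Truncate at order $n$ and multiply by a fixed cutoff supported in ${\cal N}$. The cutoff causes exponentially small errors, and the Taylor remainders are controlled by Gaussian moments. We obtain a state $\Phi^{(n)}$ of angular momentum $L$ and norm $1+O(h^{1/2})$ such that
\begin{equation}
\|(\tilde{\cal H}-E^{(n)})\Phi^{(n)}\|=O(h^{(n+3)/2}),\qquad E^{(n)}=e+h\sum_{k=0}^nh^{k/2}e_k,
\label{quasi}
\end{equation}
uniformly on ${\cal P}$.

\emph{Exclusion of other low levels.} Choose real cutoffs with $j_1^2+j_2^2=1$, invariant under rotations and permutations. Let $j_1=1$ for $|q-q_\lambda|\leq h^{2/5}$, let $j_1=0$ outside the images of $|q-q_\lambda|\leq2h^{2/5}$, and let both gradients be $O(h^{-2/5})$. For a normalized state $\Psi$ of angular momentum $L$, the localization formula gives
\[
\langle\Psi|\tilde{\cal H}|\Psi\rangle=\sum_{i=1,2}\Big(\langle j_i\Psi|\tilde{\cal H}|j_i\Psi\rangle-\tfrac12h^2\big\||\nabla j_i|\Psi\big\|^2\Big).
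\]
The gradient terms are $O(h^{6/5})$.

On the support of $j_2$, Lemma~\ref{classical}(b) implies $U\geq e+ch^{4/5}$, and Eq.~(\ref{lower}) applies to $j_2\Psi$.

On the support of $j_1$, the matrix $G$ is constant up to $O(h^{2/5})$, the vector $p$ is affine up to $O(h^{4/5})$, and $U$ is quadratic up to $O(h^{6/5})$. Use $|X+Y|^2\geq(1-s)|X|^2-|Y|^2/s$ with $s=h^{2/5}$ to remove the remainder in $p$. Equation~(\ref{reduced}) then yields, on this support,
\[
H_\lambda-e\geq(1-Ch^{2/5})\,hQ_0-Ch^{6/5}.
\]

Combine these estimates with Eq.~(\ref{gap}). For small $h$, the restriction of $\tilde{\cal H}$ to the sector is at least $e+h(e_0+\omega/2)$ minus a positive operator of rank one. By the min--max principle, at most one eigenvalue, counted with multiplicity, lies below $e+h(e_0+\omega/2)$.

Equation~(\ref{quasi}) supplies an eigenvalue within $O(h^{(n+3)/2})$ of $E^{(n)}=e+he_0+O(h^{3/2})$. It is therefore the lowest one and is simple, which proves Eq.~(\ref{expan}). The rest of the sector lies at least $h\omega/3$ higher. Equation~(\ref{quasi}) with $n=0$ then bounds the component of $\Phi^{(0)}$ orthogonal to the eigenfunction by $O(h^{1/2})$. This proves Eq.~(\ref{gauss}). \hfill$\square$

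\end{document}
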